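\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rest}{\restriction}
\newcommand{\cp}{\mathrm{crit}}
\newcommand{\Seal}{\mathsf{Sealing}}
\newcommand{\PTS}{\mathsf{Partial\ Tower\ Sealing}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}

\title{Determinacy without $\Seal$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steel and Woodin showed that, given a proper class of measurable cardinals, the theory of $L(\bR)$ is generically absolute exactly when $\AD^{L(\bR)}$ holds in all generic extensions. We show that the corresponding statement for the universally Baire sets is false. Every least branch hod mouse with a strong cardinal and a proper class of Woodin cardinals has a generic extension with the following two properties. In all further generic extensions, $L(\Gamma^\infty,\bR)$ satisfies $\AD^+$ and has only universally Baire sets of reals. Yet every forcing that collapses $\omega_1$ changes the theory of $L(\Gamma^\infty,\bR)$. Hence $\Seal^-$ does not imply $\Seal$, contrary to a conjecture of Sargsyan and Trang. In another extension of the same mouse, $\Seal$ holds and $\PTS$ fails at every Woodin cardinal.
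\end{abstract}

By a real we mean an element of $\omega^\omega$. Two trees are \emph{$\gamma$-absolutely complementing} if their projections partition the reals in every extension by a poset of size at most $\gamma$. A set of reals $A$ is \emph{universally Baire} if for each $\gamma$ it is the projection of one member of such a pair. These trees give $A$ a canonical extension $A^g$ in any generic extension $V[g]$. The collection of universally Baire sets is denoted by $\Gamma^\infty$. We write $\Gamma^\infty_g$ and $\bR_g$ for the universally Baire sets and the reals of $V[g]$, and we put $\LL_g=L(\Gamma^\infty_g,\bR_g)$. All forcing in this paper is set forcing.

\begin{definition}[Woodin]
$\Seal$ says that the following hold for all generic extensions $V[g]\subseteq V[h]$.
\begin{enumerate}
\item $\LL_g\models\AD^+$ and $\wp(\bR_g)\cap\LL_g=\Gamma^\infty_g$.
\item There is an elementary $j:\LL_g\to\LL_h$ that sends each $A\in\Gamma^\infty_g$ to $A^h$.
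\end{enumerate}
\end{definition}

Assume there is a proper class of Woodin cardinals. Woodin obtained $\Seal$ by collapsing past a supercompact cardinal (see \cite{La04}), and Sargsyan and Trang obtained it by collapsing past a strong cardinal in a hod mouse \cite{ST21}. Poveda has recently shown that a supercompact cardinal implies $\Seal$ outright \cite{Po26}. Below a supercompact cardinal one can still ask how the two clauses are related.

For $L(\bR)$ the answer is known. By a theorem of Steel and Woodin (see \cite{St02}), if there is a proper class of measurable cardinals, then the following are equivalent: the theory of $L(\bR)$ is generically absolute; $\AD^{L(\bR)}$ holds in every generic extension; in no generic extension does $L(\bR)$ contain an $\omega_1$-sequence of distinct reals. The analogues of the first and third statements are the following principles from \cite{ST24}.

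\begin{definition}
$\mathsf{Weak\ Sealing}$ is clause 2 of $\Seal$. $\Seal^-$ says that for every generic $g$, $\wp(\bR_g)\cap\LL_g=\Gamma^\infty_g$ and $\LL_g$ contains no $\omega_1$-sequence of distinct reals.
\end{definition}

Clause 1 of $\Seal$ implies $\Seal^-$. Let $T_0$ be $\ZFC$ together with ``there is a proper class of Woodin cardinals and the class of measurable cardinals is stationary''. In \cite{ST24}, Sargsyan and Trang proved that $\Seal^-$ and $\Seal$ are equiconsistent over $T_0$. They conjectured that over $T_0$, $\Seal$, its weak forms and $\mathsf{Tower\ Sealing}$ are all equivalent. They later found that $\mathsf{Tower\ Sealing}$ can fail in generic extensions of hod mice, and introduced $\PTS$ as a substitute \cite{ST25}. That result concerns a strengthening of $\Seal$. It leaves open the analogue of the Steel--Woodin theorem, namely that $\Seal^-$ implies $\Seal$. Our main theorem refutes this implication.

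By a \emph{hod pair} we mean a least branch hod pair with scope $HC$, in the sense of \cite{St23}.

\begin{theorem}\label{main}
Assume $\AD^+$. Let $(M,\Sigma)$ be a hod pair such that $M\models\ZFC+{}$``there is a strong cardinal and a proper class of Woodin cardinals''. Then $M$ has a generic extension $M[g]$ such that the following hold for every generic extension $M[h]$ of $M[g]$.
\begin{enumerate}
\item $\LL_h\models\AD^+$ and $\wp(\bR_h)\cap\LL_h=\Gamma^\infty_h$.
\item If $\omega_1^{M[h]}=\omega_1^{M[g]}$, then there is an elementary $j:\LL_g\to\LL_h$ that sends each $A\in\Gamma^\infty_g$ to $A^h$.
\item If $\omega_1^{M[h]}>\omega_1^{M[g]}$, then $\LL_g$ and $\LL_h$ have different first order theories.
\end{enumerate}
\end{theorem}

Set forcing preserves $T_0$, so we get the following.

\begin{corollary}\label{cor}
Suppose that $(M,\Sigma)$ is as above and $M\models T_0$. Then there is a model of $T_0$ in which $\Seal^-$ and clause 1 of $\Seal$ hold, while $\mathsf{Weak\ Sealing}$ and $\Seal$ fail.
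\end{corollary}

\begin{remark}
The hypothesis of Theorem \ref{main} is the one used for lbr hod pairs in \cite{ST25}. By work of Steel and Sargsyan it is consistent relative to a Woodin limit of Woodin cardinals; see \cite[Corollary 0.5]{ST21} and its footnote. Corollary \ref{cor} assumes a little more. A pair as required there is obtained by cutting any hod pair with a Woodin limit of Woodin cardinals at that cardinal. Steel constructs such pairs from large cardinals and an iterability hypothesis in \cite{St23}.
\end{remark}

Our second theorem concerns the other side of $\Seal$. Let $\delta$ be a Woodin cardinal, let $G$ be generic for the countable stationary tower $\mathbb{Q}_{<\delta}$, and let $j$ be the generic embedding. $\PTS$ at $\delta$ requires, among other things, an elementary
\[
l:\LL_G\to L(j(\Gamma^\infty),\bR_G)\quad\text{with}\quad l\rest\Gamma^\infty_G=id,
\]
and $\mathsf{Tower\ Sealing}$ at $\delta$ requires moreover that $j(\Gamma^\infty)=\Gamma^\infty_G$. It is shown in \cite{ST25} that $\PTS$ at a Woodin limit of Woodin cardinals implies $\Seal$ for forcings of smaller size. There is no converse.

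\begin{theorem}\label{second}
Let $(M,\Sigma)$ be as in Theorem \ref{main}. Then $M$ has a generic extension in which $\Seal$ holds and $\PTS$ fails at every Woodin cardinal.
\end{theorem}

Both models are built in the same way. Let $\kappa$ be the least strong cardinal of $M$. We turn a suitable $\lambda<\kappa$ into $\omega_1$, and then give $2^{\kappa^+}$ cardinality $\omega_1$. A further forcing that collapses $\omega_1$ makes $\Seal$ true, by \cite{ST21}. The main new point is Theorem \ref{bound}: a further forcing that preserves $\omega_1$, however large it is, adds no universally Baire sets above the old ones.

From \cite{ST21} we use the capturing of universally Baire sets by the strategies of countable hulls, and the derived model representation of $\Gamma^\infty$ after collapsing $\kappa^+$. We also use Steel's comparison theory for hod pairs \cite{St23}. The genericity iterations in Section \ref{sec:dm} follow a method of Woodin, which Steel used to analyze the derived models of mice \cite{St08,St23}.

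Throughout, $(M,\Sigma)$ is as in Theorem \ref{main} and $\kappa$ is the least strong cardinal of $M$. Generic filters over countable models are chosen in the background universe of $\AD^+$. Section \ref{sec:pairs} collects the facts that we quote, and Section \ref{sec:comp} contains two comparison lemmas. Sections \ref{sec:bound} and \ref{sec:dm} analyze the extensions in which $\lambda$ is $\omega_1$. The last two sections prove Theorems \ref{main} and \ref{second}.

\section{Hod pairs and universally Baire sets}\label{sec:pairs}

Let $(N,\Lambda)$ be a hod pair. For $\gamma$ inaccessible in $N$, we write $\Lambda_\gamma$ for the induced strategy of $N|\gamma$. The notation is used only for such $\gamma$. We write $\Lambda_R$ for the tail strategy of an iterate $R$, and $\Lambda^\pi$ for a pullback. Models of $\ZFC$ are regarded as premice of degree $0$, and large cardinal properties of a premouse are understood to be witnessed by its extender sequence. A set is \emph{projective in} $\Lambda$ if it is definable from parameters over $(HC,\in,\Lambda)$. Strategies are identified with the sets of reals that code them.

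We use four facts from \cite[Chapters 9 and 11]{St23}.

\begin{enumerate}[(F1)]
\item \emph{Tails and pullbacks.} Iterates of a hod pair are hod pairs, and so are its pullbacks under elementary embeddings. If $i:N\to R$ is an iteration map, then $\Lambda=(\Lambda_R)^i$. A tree on $N|\gamma$ by $\Lambda_\gamma$ is by $\Lambda$ when regarded as a tree on $N$, and the tail strategies agree. The later models of a normal tree agree with its $\xi$-th model below $lh(E_\xi)$, and so do their strategies.

\item \emph{Comparison.} Assume $\AD^+$. Let $(P,\Lambda)$ and $(Q,\Psi)$ be hod pairs whose premice satisfy $\ZFC$. Then they have normal iterates $(R,\Lambda_R)$ and $(S,\Psi_S)$ such that either
\begin{enumerate}[(a)]
\item $P$-to-$R$ does not drop and $(R,\Lambda_R)\unlhd(S,\Psi_S)$, or
\item $Q$-to-$S$ does not drop and $(S,\Psi_S)\unlhd(R,\Lambda_R)$.
\end{enumerate}

\item \emph{Dodd--Jensen.} A nondropping iterate of a hod pair is never a proper initial segment, as a pair, of another iterate of the same pair.

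\item \emph{Generic interpretability.} Let $\rho\le o(N)$ be a limit of Woodin cardinals of $N$, let $\gamma<\rho$, and let $h$ be generic for a poset in $N|\rho$. Then the restriction of $\Lambda_\gamma$ to $N|\rho[h]$ is definable over $N|\rho[h]$ from $\gamma$ and the predicate $N|\rho$. The defining formula does not depend on $(N,\Lambda)$, $\rho$, $\gamma$ or $h$.
\end{enumerate}

By (F1), in case (a) of (F2) the strategy $\Lambda$ is projective in $\Psi$.

We also use some standard consequences of a proper class of Woodin cardinals (see \cite{La04,St09}). If $A$ is universally Baire, then $L(A,\bR)\models\AD^+$. Every set projective in $A$ is universally Baire, and its canonical extensions are given by the same projective definition. Some universally Baire set is not projective in $A$.

\begin{lemma}\label{ub}
Let $(N,\Lambda)$ be a hod pair with $N\models\ZFC+{}$``there is a proper class of Woodin cardinals''. Let $\pi:P\to N|\theta$ be an elementary embedding in a generic extension $N[h]$, where $P$ is countable in $N[h]$. Then $\Lambda_\theta^\pi\rest HC^{N[h]}$ is universally Baire in $N[h]$, and its canonical extensions are again restrictions of $\Lambda_\theta^\pi$.
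\end{lemma}

\begin{proof}
Fix a large limit $\rho$ of Woodin cardinals and an inaccessible $\chi>\rho$. By (F4), one formula with parameters $\pi$ and $N|\rho$ defines $\Lambda^\pi_\theta$ in all extensions of $N[h]$ by posets of size less than $\rho$. Let $\sigma:\bar N[\bar h]\to N|\chi[h]$ invert the collapse of a countable elementary submodel containing these parameters. By (F1), $(\bar N,\Lambda_\chi^\sigma)$ is a hod pair. By (F4) for this pair, the same formula defines in small generic extensions of $\bar N[\bar h]$ the restriction of $\Lambda_\theta^{\sigma\circ\bar\pi}=\Lambda_\theta^\pi$. So there is a club of generically correct hulls, and \cite[Lemma 4.1]{St09} produces the required trees.
\end{proof}

When $M|\gamma$ is countable in $M[h]$, we put $\Sigma^h_\gamma=\Sigma_\gamma\rest HC^{M[h]}$. When $X\prec M|\theta$ is countable in $M[h]$, we let $\pi_X:P_X\to M|\theta$ invert its collapse, and we put $\Lambda_X=\Sigma_\theta^{\pi_X}\rest HC^{M[h]}$. By Lemma \ref{ub}, these strategies are universally Baire in $M[h]$.

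The conditions that define a hod pair quantify universally over countable objects. Hence $(M|\gamma,\Sigma^h_\gamma)$ and $(P_X,\Lambda_X)$ are hod pairs in the sense of $M[h]$. Any two hod pairs of $M[h]$ with universally Baire strategies lie in a model $L(A,\bR_h)$ of $\AD^+$, so they can be compared in $M[h]$.

The next two results are due to Sargsyan and Trang. They are \cite[Lemma 4.4]{ST21} and \cite[Theorem 0.4 and Lemma 5.1]{ST21}. For their form in hod pairs see also \cite[Sections 2 and 4]{ST25}.

\begin{lemma}\label{capture}
Let $A\in\Gamma^\infty_h$. For every sufficiently large inaccessible $\theta$, there is in $M[h]$ a club of countable $X\prec M|\theta$ such that $A$ is projective in $\Lambda_X$.
\end{lemma}

\begin{theorem}\label{ST}
Suppose that $M[h]$ contains an $M$-generic filter for $Coll(\omega,\kappa^+)$. Then $M[h]\models\Seal$. Moreover, there are an inaccessible $\theta$ above a Woodin cardinal greater than $\kappa$, an iteration map $i:M\to M'$ by $\Sigma$, and elementary embeddings
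\[
\pi:P\to M|\theta,\qquad \tau:P\to P',\qquad \pi':P'\to M'|i(\theta)
\]
with the following properties. The range of $\pi$ includes $M|\kappa^+$, $\cp(\tau)=\cp(i)=\kappa$, and $\pi'\circ\tau=i\circ\pi$. The sets $\bR_h$ and $\Gamma^\infty_h$ are the $\bR^*$ and $Hom^*$ of a symmetric collapse of $P'$ at $\tau(\kappa)$.
\end{theorem}

Here $\bR^*$ and $Hom^*$ have their usual meaning. If $\rho$ is a limit of Woodin cardinals of $N$ and $G\subseteq Coll(\omega,<\rho)$ is generic, then $\bR^*=\bigcup_{\xi<\rho}\bR^{N[G\rest\xi]}$. The class $Hom^*$ consists of the sets $p[T]\cap\bR^*$, where $T$ has a $<\rho$-absolute complement in some $N[G\rest\xi]$. The \emph{derived model} $D(N,\rho)=L(Hom^*,\bR^*)$ satisfies $\AD^+$ \cite{St09}.

Formulas about a model $L(\Gamma,\bR)$ may use a constant for $\Gamma$ and constants for the first $\omega$ Silver indiscernibles. So satisfaction means membership in $(\Gamma,\bR)^\#$. All the models below compute these sharps correctly, being generic extensions of iterable structures with large enough measurable cardinals. For $a\in N|\rho$ we write $D(N,\rho)\models\varphi[a,\Lambda_\gamma]$ when $\varphi$ holds of $a$ and the restriction of $\Lambda_\gamma$ to the derived model. By (F4) and homogeneity, this is a first order statement about $N$.

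Finally we fix notation for genericity iterations (see \cite{St10}). Let $\gamma<\delta$ with $\delta$ Woodin in $N$. Let $\bB_{\gamma,\delta}$ be Woodin's extender algebra at $\delta$ with $\omega$ generators, formed from extenders with critical point above $\gamma$. It is a complete Boolean algebra contained in $N|\delta$. Given a real $x$, iterate $N$ by $\Lambda$, always using the least extender that induces an axiom false of $x$. This produces $i_x:N\to N_x$ such that $x$ is $i_x(\bB_{\gamma,\delta})$-generic over $N_x$. We write $x\models b$ if $b$ belongs to the corresponding filter.

The tree depends only on $x$, $\gamma$ and $\Lambda_\delta$. If $x$ lies in a generic extension of $N$ where $N|\delta$ is countable, then by (F4) the tree is countable there. For each $b\in\bB_{\gamma,\delta}$, the set $\{x:x\models i_x(b)\}$ is projective in $\Lambda_\delta$. The same holds over $N[g]$ when $g$ is generic for a poset in $N|\gamma$. The following lemma is standard; compare \cite[Chapter 11]{St23}.

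\begin{lemma}\label{hom}
Let $(N,\Lambda)$ be as in Lemma \ref{ub}, and let $\rho$ be a limit of Woodin cardinals of $N$. Then $Hom^*$ consists of the subsets of $\bR^*$ that are projective, over $\bR^*$, in some $\Lambda_\gamma$ with $\gamma<\rho$.
\end{lemma}

\begin{proof}
All such sets are in $Hom^*$ by Lemma \ref{ub}. Conversely, let $T,U\in N[G\rest\xi]$ be $<\rho$-absolutely complementing. Choose $\xi<\gamma<\delta<\rho$ with $\delta$ Woodin. In $N[G\rest\xi]$, let $b\in\bB_{\gamma,\delta}$ be the Boolean value of ``the generic real is in $p[T]$''. Let $x\in\bR^*$. If $x\in p[T]$, then $x\in p[i_x(T)]$, so $x\models i_x(b)$. If $x\in p[U]$, then $x\in p[i_x(U)]$, so $x\not\models i_x(b)$. Thus $p[T]\cap\bR^*$ is projective in $\Lambda_\delta$.
\end{proof}

\section{Some comparison results}\label{sec:comp}

In this section we assume $\AD^+$, and $(P,\Lambda)$ and $(Q,\Psi)$ are hod pairs whose premice satisfy $\ZFC$. We call $\beta$ a \emph{cutpoint Woodin} of $P$ if $\beta$ is Woodin in $P$ and no extender $E$ on the sequence of $P$, total or partial, satisfies $\cp(E)\le\beta\le lh(E)$.

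Let $\beta$ be a cutpoint Woodin of $P$, and let $\T$ be a normal tree by $\Lambda$ with last model $R$. Let $\T_\beta$ be the longest initial segment of $\T$ that can be regarded as a tree on $P|\beta$. Let $R_\beta$ be the last model of $\T_\beta$ so regarded, equipped with its tail of $\Lambda_\beta$.

\begin{lemma}\label{split}
$R_\beta\unlhd R$ as pairs, and one of the following holds.
\begin{enumerate}
\item The main branch of $\T_\beta$ drops, $\T_\beta=\T$ and $R_\beta=R$.
\item The main branch of $\T_\beta$ does not drop, and the rest of $\T$ is a tree on the last model of $\T_\beta$ with all critical points above $o(R_\beta)$. In this case $o(R_\beta)$ is a cardinal of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ be the last index of $\T_\beta$. If $[0,\xi]_\T$ drops, then the whole of $\mathcal M^\T_\xi$ is a model of the tree on $P|\beta$. By maximality $\T$ ends at $\xi$.

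Otherwise $\beta'=i^\T_{0,\xi}(\beta)=o(R_\beta)$ is a cutpoint Woodin of $\mathcal M_\xi^\T$. By maximality $lh(E_\xi)>\beta'$, if $E_\xi$ exists. By induction on $\zeta\ge\xi$, no extender on the sequence of $\mathcal M^\T_\zeta$ has $\cp(E)\le\beta'\le lh(E)$. So $\cp(E_\zeta)>\beta'$, and $E_\zeta$ is applied to a model of index at least $\xi$. The strategies agree by (F1).
\end{proof}

Comparison of hod pairs need not fix a common initial segment of the two sides. The next proof therefore follows that segment through both trees.

\begin{lemma}\label{key}
Let $\alpha$ be a regular cardinal of $P$ that is singular in $Q$. Suppose that $B\subseteq\alpha$ is cofinal, and that each $\beta\in B$ is a cutpoint Woodin of both $P$ and $Q$ with $(P|\beta,\Lambda_\beta)=(Q|\beta,\Psi_\beta)$. Then $\Lambda$ is projective in $\Psi$.
\end{lemma}

\begin{proof}
Compare the two pairs by trees $\T$ and $\U$ with last models $R$ and $S$. It is enough to rule out case (b) of (F2). So suppose that there is an iteration map $j:Q\to S$ and that $S\unlhd R$ as pairs. Put $\alpha^*=\sup j[\alpha]$.

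Fix $\beta\in B$. By Lemma \ref{split}, $S_\beta=S|j(\beta)$ is a nondropping iterate of the pair $(P|\beta,\Lambda_\beta)$, and it is a proper initial segment of $R$. Also $R_\beta$ is an iterate of the same pair and an initial segment of $R$. If $\T_\beta$ dropped, we would have $S_\beta\lhd R=R_\beta$, contrary to (F3). So $\T_\beta$ does not drop. By (F3) again, neither of $R_\beta$ and $S_\beta$ is a proper initial segment of the other. Hence
\[
o(R_\beta)=j(\beta)\quad\text{for all }\beta\in B.\tag{$*$}
\]

Let $\xi_\beta$ be the last index of $\T_\beta$, and let $\xi=\sup_{\beta\in B}\xi_\beta$. By Lemma \ref{split}, $[0,\xi]_\T$ contains every $\xi_\beta$, and so it does not drop. Let $i:P\to P^*=\mathcal M_\xi^\T$ be the branch embedding. By $(*)$, $i(\beta)=j(\beta)$ for all $\beta\in B$.

Each $i^\T_{0,\xi_\beta}$ comes from a tree based on $P|\beta$, so it is continuous at the regular cardinal $\alpha>\beta$. Hence $i$ is continuous at $\alpha$. It follows that $i(\alpha)=\alpha^*$, and so $\alpha^*$ is regular in $P^*$. The rest of $\T$ is a tree on $P^*$ whose critical points are at least $\alpha^*$. Such a tree adds no subsets of $\alpha^*$, so $\alpha^*$ is not singular in $R$.

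On the other hand, let $f\in Q$ be an increasing cofinal map from some $\mu<\alpha$ into $\alpha$. Then $j(f)\rest\sup j[\mu]$ belongs to $S$ and is cofinal in $\alpha^*$. Moreover $\sup j[\mu]\le j(\mu)<\alpha^*$. So $\alpha^*$ is singular in $S$, and hence in $R$. This is a contradiction.
\end{proof}

\begin{lemma}\label{small}
Suppose that $\beta$ is a cutpoint Woodin of $P$, that $P|\beta$ has an inaccessible limit of Woodin cardinals, and that $Q$ has none. Then either $\Lambda$ is projective in $\Psi$, or $\Psi$ is projective in $\Lambda_\beta$.
\end{lemma}

\begin{proof}
Compare the two pairs. We may assume that $Q$-to-$S$ does not drop and that $S\unlhd R$ as pairs. If $S\unlhd R_\beta$, then $\Psi$ is projective in $\Lambda_\beta$. Otherwise $R_\beta\lhd S$, so we are in case 2 of Lemma \ref{split}. Then $o(R_\beta)$ is a cardinal of $S$, and $R_\beta$ is elementarily equivalent to $P|\beta$. So $S$ has an inaccessible limit of Woodin cardinals. Then so does $Q$, a contradiction.
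\end{proof}

\section{Bounding the universally Baire sets}\label{sec:bound}

\begin{definition}
A cardinal $\lambda<\kappa$ is \emph{good} if in $M$ it is inaccessible, is not Mahlo, and is a limit of cutpoint Woodins.
\end{definition}

Since $\kappa$ is strong and there is a Woodin cardinal above it, $\kappa$ is a measurable limit of Woodin cardinals. So it is a limit of inaccessible limits of Woodin cardinals. Let $\lambda_0$ be the least inaccessible limit of Woodin cardinals of $M$.

\begin{lemma}\label{good}
\begin{enumerate}
\item $\lambda_0$ is good, and the least Woodin cardinal above $\lambda_0$ is a cutpoint Woodin.
\item $\kappa$ is a limit of cutpoint Woodins.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\delta$ is Woodin and that $E$ is on the sequence of $M$ with $\mu=\cp(E)\le\delta\le lh(E)$. By coherence, $\delta$ is Woodin in the ultrapower of $M|lh(E)$ by $E$, and $\mu\le\delta\le i_E(\mu)$. The usual reflection argument shows that $\mu$ is an inaccessible limit of Woodin cardinals, and a limit of such cardinals. So every Woodin cardinal below the second inaccessible limit of Woodin cardinals is a cutpoint Woodin. The limits of Woodin cardinals below $\lambda_0$ form a club containing no inaccessibles. This proves 1.

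For 2, let $\mu<\kappa$. Suppose that the extenders with critical point $\mu$ had lengths unbounded in $\kappa$. Applying extenders that witness the strongness of $\kappa$, we would see that $\mu$ is strong. A single extender with critical point $\mu$ and length at least $\kappa$ would reflect to unboundedly many lengths below $\kappa$. So these lengths are bounded in $\kappa$.

Hence there are unboundedly many singular cardinals $\beta<\kappa$ such that no $E$ has $\cp(E)<\beta\le lh(E)$. Let $\delta$ be the least Woodin cardinal above such a $\beta$. There is no inaccessible limit of Woodin cardinals in $[\beta,\delta]$. By the first paragraph, $\delta$ is a cutpoint Woodin.
\end{proof}

In the next theorem there is no restriction on the size of the forcing.

\begin{theorem}\label{bound}
Suppose that $\lambda$ is good and $\omega_1^{M[h]}=\lambda$. Then $\Gamma^\infty_h$ consists exactly of the sets of reals that are projective in $\Sigma^h_\gamma$ for some $\gamma<\lambda$.
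\end{theorem}

\begin{proof}
These sets are universally Baire by Lemma \ref{ub}. For the converse, work in $M[h]$ and let $A\in\Gamma^\infty_h$. Fix a club $C\subseteq\lambda$ in $M$ that consists of singular cardinals of $M$.

By Lemma \ref{capture} there is a countable $X\prec M|\theta$ such that $\lambda,C\in X$ and $A$ is projective in $\Lambda_X$. Since $\lambda=\omega_1$, we may take $\alpha=X\cap\lambda$ to be an ordinal. Then $\alpha\in C$, so $\alpha$ is singular in $M$. But $\pi_X(\alpha)=\lambda$, so $\alpha$ is regular in $P_X$.

Let $B$ be the set of cutpoint Woodins of $M$ below $\alpha$. By elementarity, $B$ is cofinal in $\alpha$ and its members are cutpoint Woodins of $P_X$. As $\cp(\pi_X)=\alpha$, we have
\[
(P_X|\beta,(\Lambda_X)_\beta)=(M|\beta,\Sigma^h_\beta)\quad\text{for all }\beta\in B.
\]
Let $\gamma\in(\alpha,\lambda)$ be Woodin in $M$. Lemma \ref{key} applies to $(P_X,\Lambda_X)$ and $(M|\gamma,\Sigma^h_\gamma)$. It shows that $\Lambda_X$, and hence $A$, is projective in $\Sigma^h_\gamma$.
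\end{proof}

\section{$\LL_h$ as a derived model at $\lambda$}\label{sec:dm}

Fix a good $\lambda$. We show that the theory of $\LL_h$ is the same in all extensions where $\lambda$ is $\omega_1$.

\begin{lemma}\label{rep}
Suppose that $\omega_1^{M[h]}=\lambda$, that $\gamma<\delta<\lambda$ with $\delta$ Woodin, and that $x\in\bR_h$. Let $i_x:M\to M_x$ be the genericity iteration for $\bB_{\gamma,\delta}$. Then there is a further iteration map $k:M_x\to M^*$ such that
\begin{enumerate}
\item $\cp(k)>i_x(\delta)$, unless $k$ is the identity, and $k(i_x(\lambda))=\lambda$;
\item $\bR_h$ and $\Gamma^\infty_h$ are the $\bR^*$ and $Hom^*$ of a symmetric collapse of $M^*$ at $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the background universe, enumerate $\bR_h$ as $(x_n:n<\omega)$ with $x_0=x$. Let $(\gamma_n:n<\omega)$ be a sequence of Woodin cardinals of $M$ that is cofinal in $\lambda$. We build a stack $(\T_n:n<\omega)$ by $\Sigma$, with models $M_n$ and maps $i_{m,n}$.

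Put $M_0=M$, $\eta_0=\gamma$ and $\delta_0=\delta$. Let $\T_n$ be the genericity iteration of $M_n$ for $x_n$ and $\bB_{\eta_n,\delta_n}$, and let $M_{n+1}$ be its last model. Then choose $\eta_{n+1}<\delta_{n+1}<\lambda$ such that $\eta_{n+1}$ is inaccessible in $M_{n+1}$, $\delta_{n+1}$ is Woodin in $M_{n+1}$, and
\[
\eta_{n+1}>\max\{i_{n,n+1}(\delta_n),\ i_{0,n+1}(\gamma_n)\}.
\]
These choices are possible for the following reason. By induction and (F4), for all sufficiently large inaccessible $\beta<\lambda$, the finite stack $(\T_0,\dots,\T_n)$ is a stack on $M|\beta$ that is countable in $M[h]$. So $i_{0,n+1}$ maps $\lambda$ into $\lambda$. It is continuous at $\lambda$, and therefore fixes $\lambda$.

Let $(M^*,\Sigma^*)$ be the direct limit with its tail strategy. Let $i:M\to M^*$ and $k:M_1\to M^*$ be the limit maps. The part of the stack after $M_{n+1}$ is above $\eta_{n+1}$. So $M^*$ and $M_{n+1}$ agree up to $\eta_{n+1}$ as pairs, and $i(\gamma_n)<\eta_{n+1}$. The map $i$ is continuous at $\lambda$, so $i(\lambda)=\lambda$. This proves 1.

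Each $x_n$ is generic over $M^*$ for a poset in $M^*|\eta_{n+1}$. The reals of $M^*[x_n]$ lie in $M_{n+1}|\eta_{n+1}[x_n]$, and hence in $\bR_h$. Also, $\bR_h$ is closed under joins and contains a code for each ordinal below $\lambda$. By \cite[Lemma 3.1.5]{La04}, $\bR_h$ is the $\bR^*$ of a symmetric collapse of $M^*$ at $\lambda$.

Now restrict all strategies to $HC^{M[h]}$. The strategy $\Sigma^*_{\eta_{n+1}}$ is an initial segment of a tail of some $\Sigma_\beta$ with $\beta<\lambda$, by a stack in $HC^{M[h]}$. So it is projective in $\Sigma^h_\beta$. Conversely, $\Sigma_{\gamma_n}$ is the pullback of $\Sigma^*_{i(\gamma_n)}$ under $i_{0,n+1}\rest(M|\gamma_n)$, and this map is in $HC^{M[h]}$. Thus the two families of strategies generate the same sets of reals. By Lemma \ref{hom} and Theorem \ref{bound}, $Hom^*=\Gamma^\infty_h$.
\end{proof}

\begin{lemma}\label{value}
Let $\varphi$ be a formula, and let $\gamma<\delta<\lambda$ with $\delta$ Woodin. There is $b\in\bB_{\gamma,\delta}$ such that, whenever $\omega_1^{M[h]}=\lambda$ and $x\in\bR_h$,
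\[
\LL_h\models\varphi[x,\Sigma^h_\gamma]\iff x\models i_x(b).
\]
\end{lemma}

\begin{proof}
Let $\dot x$ name the generic real. Let $b$ be the Boolean value, computed in $M$, of the statement that the derived model at $\lambda$ satisfies $\varphi[\dot x,\Sigma_\gamma]$. Here $\Sigma_\gamma$ is given by the formula of (F4).

Given $h$ and $x$, take $k:M_x\to M^*$ as in Lemma \ref{rep}. The map $k$ fixes $i_x(\bB_{\gamma,\delta})$ and $i_x(b)$, so $i_x(b)$ is the value of the corresponding statement over $M^*$. The whole iteration is above $\gamma$, so $\Sigma^*_\gamma=\Sigma_\gamma$. By the factoring of the Levy collapse, the symmetric collapse of $M^*$ in Lemma \ref{rep} is also a symmetric collapse of $M^*[x]$. Its derived model is $\LL_h$, and the equivalence follows.
\end{proof}

\begin{corollary}\label{closed}
If $\omega_1^{M[h]}=\lambda$, then $\LL_h\models\AD^+$ and $\wp(\bR_h)\cap\LL_h=\Gamma^\infty_h$.
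\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{rep} and the derived model theorem. Suppose that some set of reals in $\LL_h$ is not in $\Gamma^\infty_h$. By Theorem \ref{bound}, it is definable in $\LL_h$ from ordinals, a real $z$ and some $\Sigma^h_\gamma$ with $\gamma<\lambda$. Minimizing the ordinals, we get such a set that is definable from $z$ and $\Sigma^h_\gamma$ alone. By Lemma \ref{value}, this set is projective in some $\Sigma^h_\delta$. So it is universally Baire, a contradiction.
\end{proof}

\begin{corollary}\label{embed}
Suppose that $\omega_1^{M[h]}=\lambda$ and that $M[h']$ is a generic extension of $M[h]$. Suppose that for all $\varphi$, all $\gamma<\lambda$ and all $x\in\bR_h$,
\[
\LL_h\models\varphi[x,\Sigma^h_\gamma]\iff\LL_{h'}\models\varphi[x,\Sigma^{h'}_\gamma].\tag{$\dagger$}
\]
Then there is an elementary $j:\LL_h\to\LL_{h'}$ that sends each $A\in\Gamma^\infty_h$ to $A^{h'}$. Moreover, $(\dagger)$ holds whenever $\omega_1^{M[h']}=\lambda$.
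\end{corollary}

\begin{proof}
By Theorem \ref{bound}, each element of $\LL_h$ is definable from a real $x$, some $\Sigma^h_\gamma$ with $\gamma<\lambda$, and finitely many Silver indiscernibles. Send it to the element of $\LL_{h'}$ defined in the same way from $x$, $\Sigma^{h'}_\gamma$ and the indiscernibles with the same indices. By $(\dagger)$, this map is well defined and elementary. It sends each $A\in\Gamma^\infty_h$ to $A^{h'}$, because $A$ is projective in some $\Sigma^h_\gamma$, whose canonical extension is $\Sigma^{h'}_\gamma$.

The last claim holds because the right side of the equivalence in Lemma \ref{value} does not depend on $h$.
\end{proof}

\section{A proof of Theorem \ref{main}}\label{sec:main}

For a good $\lambda$, let $\nu=(2^{\kappa^+})^M$ and
\[
\bP_\lambda=Coll(\omega,<\lambda)*Coll(\omega_1,\nu).
\]
If $g\subseteq\bP_\lambda$ is $M$-generic, then $\omega_1^{M[g]}=\lambda$ and $\nu$ has cardinality $\lambda$ in $M[g]$. So every generic extension $M[h]$ of $M[g]$ is of one of two types.
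\begin{enumerate}[(I)]
\item $\omega_1^{M[h]}=\lambda$.
\item $\nu$ is countable in $M[h]$. In this case $M[h]$ contains an $M$-generic filter for $Coll(\omega,\kappa^+)$, and Theorem \ref{ST} applies to it.
\end{enumerate}

Now take $\lambda=\lambda_0$, and let $g\subseteq\bP_{\lambda_0}$ be $M$-generic. Clause 1 of Theorem \ref{main} holds by Corollary \ref{closed} for extensions of type (I), and by Theorem \ref{ST} for those of type (II). Clause 2 follows from Corollary \ref{embed}.

For clause 3, let $\Phi$ be the following sentence.
\begin{quote}
For every set of reals $A$ there is a hod pair $(Q,\Psi)$ such that $A$ is projective in $\Psi$ and $Q\models\ZFC+{}$``there is no inaccessible limit of Woodin cardinals''.
\end{quote}
By Theorem \ref{bound} and Corollary \ref{closed}, $\LL_g\models\Phi$. The witnesses are the pairs $(M|\gamma,\Sigma^g_\gamma)$ for $\gamma<\lambda_0$. The next lemma therefore completes the proof.

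\begin{lemma}
If $M[h]$ is of type (II), then $\LL_h\models\neg\Phi$.
\end{lemma}

\begin{proof}
Work in $M[h]$. Let $\beta$ be the least Woodin cardinal of $M$ above $\lambda_0$. It is countable, and it is a cutpoint Woodin by Lemma \ref{good}.

Let $(Q,\Psi)\in\LL_h$ be a hod pair such that $Q$ satisfies $\ZFC$ and has no inaccessible limit of Woodin cardinals. By clause 1 of $\Seal$, $\Psi$ is universally Baire. Choose a universally Baire set $A$ that is not projective in $\Psi$. By Lemma \ref{capture}, there is a countable $X\prec M|\theta$ such that $M|\beta\cup\{\beta\}\subseteq X$ and $A$ is projective in $\Lambda_X$.

Then $\Lambda_X$ is not projective in $\Psi$. Also $\beta$ is a cutpoint Woodin of $P_X$, and $(P_X|\beta,(\Lambda_X)_\beta)=(M|\beta,\Sigma^h_\beta)$. By Lemma \ref{small}, $\Psi$ is projective in $\Sigma^h_\beta$.

Since $\beta$ does not depend on $(Q,\Psi)$, any universally Baire set that is not projective in $\Sigma^h_\beta$ is a counterexample to $\Phi$.
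\end{proof}

\section{$\PTS$ may fail}\label{sec:pts}

In this section we prove Theorem \ref{second}. We force with $\bP_\lambda$ again. This time $\lambda$ is chosen so that its derived model reflects the one at $\kappa$.

\begin{lemma}\label{top}
Suppose that $M[h]$ contains an $M$-generic filter for $Coll(\omega,\kappa^+)$. Then for all $\varphi$, all $\gamma<\kappa$ and all $a\in M|\kappa$,
\[
\LL_h\models\varphi[a,\Sigma^h_\gamma]\iff D(M,\kappa)\models\varphi[a,\Sigma_\gamma].
\]
\end{lemma}

\begin{proof}
Take $\pi,\tau,i,\pi'$ as in Theorem \ref{ST}. All four maps are the identity on $M|\kappa$. Let $\Lambda'$ be the $\pi'$-pullback of the tail strategy of $M'|i(\theta)$. By (F1), $(P',\Lambda')$ is a hod pair and $\Lambda'_\gamma=\Sigma_\gamma$. By (F4) and Theorem \ref{ST}, the left side says that $D(P',\tau(\kappa))\models\varphi[a,\Lambda'_\gamma]$. By the elementarity of $\tau$ and $\pi$, this is equivalent to the right side.
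\end{proof}

Call $\alpha<\kappa$ \emph{reflecting} if it is a limit of Woodin cardinals and, for all $\varphi$, all $\gamma<\alpha$ and all $a\in M|\alpha$,
\[
D(M,\alpha)\models\varphi[a,\Sigma_\gamma]\iff D(M,\kappa)\models\varphi[a,\Sigma_\gamma].
\]

\begin{lemma}\label{reflect}
There is a good reflecting cardinal.
\end{lemma}

\begin{proof}
The set of reflecting cardinals is in $M$. Let $G\subseteq Coll(\omega,<\kappa)$ be generic. In $M[G]$, let $Y$ be a countable elementary submodel of a large $H_\chi$ with $M|\kappa,G\in Y$, and put $\alpha=Y\cap\kappa$.

The reals of $Y$ form the $\bR^*$ of $G\rest\alpha$. For $\gamma<\alpha$, the collapse of $Y$ sends $\Sigma^G_\gamma$ to the restriction of $\Sigma_\gamma$ to those reals. By Lemma \ref{hom} at $\kappa$ and at $\alpha$, it sends the $Hom^*$ of $G$ to the $Hom^*$ of $G\rest\alpha$. It therefore sends the sharp of the first derived model to the sharp of the second. So $\alpha$ is reflecting.

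By the $\kappa$-chain condition, there is a club $E\subseteq\kappa$ in $M$ that consists of reflecting cardinals. By Lemma \ref{good}, we may assume that its members are limits of cutpoint Woodins. Let $\lambda$ be the least inaccessible limit point of $E$. The limit points of $E$ below $\lambda$ form a club containing no inaccessibles, so $\lambda$ is not Mahlo.
\end{proof}

Fix a good reflecting $\lambda$ and an $M$-generic $g\subseteq\bP_\lambda$.

\begin{lemma}
$M[g]\models\Seal$.
\end{lemma}

\begin{proof}
Clause 1 holds as in Section \ref{sec:main}. For clause 2, let $M[h]\subseteq M[h']$ be generic extensions of $M[g]$. If the first is of type (II), use Theorem \ref{ST}. If both are of type (I), use Corollary \ref{embed}. So suppose that $M[h]$ is of type (I) and $M[h']$ is of type (II). We verify $(\dagger)$.

Fix $\varphi$ and $\gamma<\lambda$, and take $\delta$ and $b$ as in Lemma \ref{value}. Let $\psi$ be the statement
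\[
\text{for every real }x,\quad\varphi[x,\Sigma_\gamma]\text{ holds if and only if }x\models i_x(b).
\]
Its parameters are $b,\gamma\in M|\lambda$ and $\Sigma_\delta$, from which $\Sigma_\gamma$ and the maps $i_x$ are computed.

By Lemma \ref{value}, $\psi$ holds in $\LL_h$. It also holds in $\LL_G$, where $G\subseteq Coll(\omega,<\lambda)$ is $M$-generic. By Lemma \ref{hom} and Theorem \ref{bound}, $\LL_G=D(M,\lambda)$. Since $\lambda$ is reflecting, $\psi$ holds in $D(M,\kappa)$. By Lemma \ref{top}, it holds in $\LL_{h'}$.

For $x\in\bR_h$, the map $i_x$ is the same in $M[h]$ and in $M[h']$. So $(\dagger)$ holds, and Corollary \ref{embed} gives the embedding.
\end{proof}

\begin{lemma}
In $M[g]$, $\PTS$ fails at every Woodin cardinal.
\end{lemma}

\begin{proof}
Let $\delta$ be Woodin in $M[g]$, and let $G\subseteq\mathbb Q_{<\delta}$ be generic. Write $M[h]=M[g][G]$, and let $j:M[g]\to N\subseteq M[h]$ be the generic embedding. Then $\cp(j)=\lambda$, $N$ has the same reals as $M[h]$, and $j(A)=A^h$ for all $A\in\Gamma^\infty_g$ (see \cite{La04}).

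Let $B$ be the set of cutpoint Woodins of $M$ below $\lambda$, and put
\[
s=\langle(M|\beta,\Sigma^g_\beta):\beta\in B\rangle\in M[g].
\]
For an ordinal $\alpha$ and a sequence $t$, let $\sigma[\alpha,t]$ be the following statement.
\begin{quote}
There is a hod pair $(Q,\Psi)$ such that $Q\models\ZFC+{}$``$\alpha$ is singular'', and each $\beta\in\mathrm{dom}(t)$ is a cutpoint Woodin of $Q$ with $(Q|\beta,\Psi_\beta)=t(\beta)$.
\end{quote}
Let $C\in M$ be a club in $\lambda$ that consists of singular cardinals of $M$. For each $\alpha\in C$ we have $\LL_g\models\sigma[\alpha,s\rest\alpha]$. A witness is $(M|\gamma,\Sigma^g_\gamma)$ for any Woodin $\gamma\in(\alpha,\lambda)$. Since $\lambda\in j(C)$,
\[
L(j(\Gamma^\infty_g),\bR_h)\models\sigma[\lambda,t],\quad\text{where }t=j(s)\rest\lambda=\langle(M|\beta,\Sigma^h_\beta):\beta\in B\rangle.
\]

Suppose that $l:\LL_h\to L(j(\Gamma^\infty_g),\bR_h)$ is elementary and is the identity on $\Gamma^\infty_h$. The ordinal $\lambda$ is countable in $M[h]$, and $t$ is definable from $\Sigma^h_\lambda$ and a real. So $l$ fixes $\lambda$ and $t$, and hence $\LL_h\models\sigma[\lambda,t]$.

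Let $(Q,\Psi)$ be a witness. By $\Seal$, $\Psi$ is universally Baire in $M[h]$. Choose $A\in\Gamma^\infty_h$ that is not projective in $\Psi$. By Lemma \ref{capture}, there is a countable $X\prec M|\theta$ such that $M|\lambda\cup\{\lambda\}\subseteq X$ and $A$ is projective in $\Lambda_X$.

The cardinal $\lambda$ is regular in $P_X$ and singular in $Q$. Each $\beta\in B$ is a cutpoint Woodin of both, and both pairs restrict to $t(\beta)$ there. By Lemma \ref{key}, $\Lambda_X$ is projective in $\Psi$. Then so is $A$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{second}.

\end{document}
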